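# Positivity of Spin Kerov Polynomials and Spin Jucys–Murphy Elements for Symmetric Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Féray, the normalized irreducible characters of symmetric groups on cycles are polynomials in free cumulants with nonnegative integer coefficients. Matsumoto asked for a spin counterpart. We prove one, for all odd cycle types, using the free cumulants of the spin Jucys–Murphy element. These cumulants belong to a family with a parameter $\beta\geqq0$, and positivity holds exactly for $\beta\leqq1/8$. The endpoint gives the cumulants of the symmetrized double diagram. For the asymmetric double diagram, in which Matsumoto made his conjecture precise, we show only that each fixed coefficient is positive for all long cycles. The main tool is a trace formula for spin Jucys–Murphy elements along a chain of restrictions.

## 1 Introduction

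The usual rules for irreducible characters of symmetric groups are sums with many cancelling signs. The signs disappear when a character is read as a function of the Young diagram and written in suitable coordinates. In this paper we find such coordinates for spin characters.

Let $\mathcal{SP}$ be the set of strict partitions and $\mathcal{OP}$ the set of partitions into odd parts. We write $|\lambda|$, $l(\lambda)$ and $m_k(\lambda)$ for the size, the length and the multiplicity of $k$. Falling and rising factorials are denoted by $n^{\downarrow k}$ and $n^{\uparrow k}$. The symbol $\operatorname{Res}_x$ means the coefficient of $x^{-1}$ in the expansion at $x=\infty$. If $1/H(x)$ is the Stieltjes transform of a compactly supported probability, its free cumulants $R_j$ are defined by the compositional inverse of $H$:
$$K(w)=w+\sum_{j\geqq1}R_jw^{1-j}.\tag{1.1}$$

For an ordinary character, $n^{\downarrow k}\chi^\lambda((1\,2\cdots k))/\dim\lambda$ is a universal polynomial in the free cumulants of Kerov's transition measure of $\lambda$ ([Bia03]). Kerov conjectured that its coefficients are nonnegative integers. Féray [Fer09] proved this and extended it to all cycle types. A combinatorial interpretation was given in [DoFeSn10]. For related work see [FeSn11] on zonal characters, [Las09] and [BeDo23] on Jack characters, and [RaSn08] and [Kos23] on Boolean cumulants.

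Let us recall the spin setting ([HoHu92], [Kle05]), in the conventions of [Hor23]. The spin group algebra $\mathcal T_n$ of $\mathfrak S_n$ is generated over $\mathbb C$ by odd elements $r_1,\dots,r_{n-1}$ subject to
$$r_i^2=1,\qquad(r_ir_{i+1})^3=1,\qquad r_ir_j=-r_jr_i\quad(|i-j|\geqq2).$$
Transpositions, cycles and spin Jucys–Murphy elements are defined by
$$[i\ j]=-[j\ i]=(-1)^{j-i-1}r_{j-1}\cdots r_{i+1}r_ir_{i+1}\cdots r_{j-1}\qquad(i<j),$$
$$[i_1\cdots i_k]=[i_{k-1}\ i_k]\cdots[i_1\ i_k],\qquad J_m=[1\ m]+\dots+[m-1\ m].$$

Each $\lambda\in\mathcal{SP}$ of size $n$ labels one or two irreducible representations of $\mathcal T_n$, whose characters agree on even elements. Let $\tau_\lambda$ be one of these characters divided by its dimension. For $\rho\in\mathcal{OP}$, let $[\rho]$ be a product of disjoint cycles of lengths $\rho_1,\rho_2,\dots$, and set
$$\mathrm{Ch}_\rho(\lambda)=n^{\downarrow|\rho|}\,\tau_\lambda([\rho]),$$
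with value $0$ if $|\rho|>n$. As in [Fer09], positivity for several cycles concerns the connected characters
$$\mathrm{Ch}^\circ_\rho=\sum_\pi(-1)^{l(\rho)-|\pi|}(|\pi|-1)!\prod_{B\in\pi}\mathrm{Ch}_{\rho_B}.$$
Here $\pi$ runs over the set partitions of $\{1,\dots,l(\rho)\}$, and $\rho_B=(\rho_i)_{i\in B}$. Thus $\mathrm{Ch}^\circ_k=\mathrm{Ch}_k$ and $\mathrm{Ch}^\circ_{k,l}=\mathrm{Ch}_k\mathrm{Ch}_l-\mathrm{Ch}_{k,l}$. The normalization used in [Iva06] and [Mat18] is $\mathfrak p_k=2^{(k-1)/2}\mathrm{Ch}_k$.

De Stavola [DeS18] records Matsumoto's conjecture that Kerov polynomials have a spin version with similar properties. Part of the problem is to choose the cumulants. Matsumoto [Mat18] considered two choices, recalled in §6.1:

- the halves $\mathfrak R_{2j}$ of the even free cumulants of the double diagram $D(\lambda)$;
- the halves $\mathtt R_{2j}$ of the free cumulants of the symmetrized double diagram, used in [Iva06] and [DeS18].

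He proved that $\mathfrak p_k$ is a polynomial in either family. Since $\mathfrak p_3=\mathtt R_4+\frac74\mathtt R_2$, he conjectured nonnegative integer coefficients for the first one ([Mat18, Conjecture 1.6]).

Matsumoto and Śniady [MaSn20] expressed spin characters through ordinary characters of $D(\lambda)$. Féray's theorem then gives formulas that also contain the odd cumulants of $D(\lambda)$, which are polynomials with mixed signs in the even ones. To our knowledge, no positivity theorem covering all coefficients has been published for any independent family of spin cumulants.

Our choice can be described by Hora's trace formula. In the ordinary case the transition measure is the distribution of a Jucys–Murphy element ([Bia03]). Hora [Hor23, Theorem 1.1] computed the corresponding spin moments $\tau_\lambda(E_nJ_{n+1}^{2j})$, where $E_n:\mathcal T_{n+1}\to\mathcal T_n$ discards the permutations that move $n+1$. Let $\nu_\lambda$ be the distribution of $J_{n+1}$ in the state $\tau_\lambda\circ E_n$. His formula shows (see §6.2) that $\nu_\lambda$ is symmetric and has Stieltjes transform $1/(x\,h_\lambda(x^2))$, where
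$$h_\lambda(u)=\prod_{i=1}^{l(\lambda)}\frac{u-\binom{\lambda_i+1}2}{u-\binom{\lambda_i}2}.\tag{1.2}$$
Let $R_2(\lambda),R_4(\lambda),\dots$ be the free cumulants of $\nu_\lambda$. They are algebraically independent functions on $\mathcal{SP}$. We give $R_j$ the weight $j$.

**Theorem 1.1.** For every nonempty $\rho\in\mathcal{OP}$, the function $\mathrm{Ch}^\circ_\rho$ is a polynomial in $R_2,R_4,\dots$ with nonnegative integer coefficients. For odd $k$, the polynomial $\mathrm{Ch}_k$ equals $R_{k+1}$ plus terms of lower weight. □

This answers the existence question. For example, $\mathrm{Ch}_5=R_6+9R_4+R_2^2+6R_2$.

To reach the symmetrized double diagram, take $\beta\geqq0$ and define $R^\beta_j$ by (1.1) from
$$H(x)=x\,h_\lambda(x^2-\beta).\tag{1.3}$$
Then $R^0_{2j}=R_{2j}$ and $R^{1/8}_{2j}=2^{1-j}\mathtt R_{2j}$.

**Theorem 1.2.** (1) If $0\leqq\beta\leqq1/8$, every $\mathrm{Ch}^\circ_\rho$ is a polynomial in $R^\beta_2,R^\beta_4,\dots$ with nonnegative coefficients. In particular, this holds for the cumulants $\mathtt R_2,\mathtt R_4,\dots$.

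(2) If $\beta>1/8$, then for every sufficiently large odd $k$ the expansion of $\mathrm{Ch}_k$ in $R^\beta_2,R^\beta_4,\dots$ has a negative coefficient. □

The cumulants $\mathfrak R_{2j}$ do not belong to this family, and **we do not prove [Mat18, Conjecture 1.6]**. For them we have the following partial result.

**Theorem 1.3.** Let $\nu$ be a partition of $d$ into $l\geqq1$ even parts. As $k\to\infty$ through odd integers, the coefficient of $\mathfrak R_{\nu_1}\cdots\mathfrak R_{\nu_l}$ in $\mathfrak p_k$ is asymptotic to
$$\frac{2^{2l-1}}{(d-l-1)!\,\prod_jm_j(\nu)!}\,(k-2)!\,(\log k)^{d-2}.$$
In particular, it is positive for all but finitely many odd $k$. □

The proofs of Theorems 1.1 and 1.2 have two points of contact with [Hor23]. A related trace formula is proved along a chain of restrictions. The relation that makes characters eigenvectors of the Res-Ind chain is recovered when (2.3) is averaged over the removed box.

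Several ingredients are borrowed:

- Computing a cycle from diagonal matrix entries follows Greene [Gre92] and Nazarov [Naz90].
- Nested residues with consecutive differences in the denominator appear in Neguț [Neg14].
- Coordinates like (1.2) were used by Petrov [Pet10].
- The polynomials $A_n$ of §3 are the free Appell polynomials studied by Anshelevich [Ans04].

In §2 we derive two recursions for spin characters. Theorem 1.1 and Theorem 1.2 (1) are proved in §3. The statements on long cycles are proved in §4. Examples and remaining problems are in §5, and the Appendix compares the three measures.

## 2 Spin Jucys–Murphy elements and cycles

Write $\lambda\searrow\mu$ if $\mu\in\mathcal{SP}$ is obtained from $\lambda$ by lowering a part $a$ by one, and then set $u(\lambda/\mu)=\binom a2$. Put
$$\zeta(u,v)=\frac{(u-v)^2}{(u-v)^2-u-v}.$$

Let $\mathbb A=\mathbb R[h_1,h_2,\dots]$ and $h(u)=1+\sum_jh_ju^{-j}$. An element of $\mathbb A$ is evaluated at $\lambda$ by putting $h=h_\lambda$. Define a homomorphism $\sigma_v:\mathbb A\to\mathbb A[v]$ by $h(u)\mapsto h(u)\zeta(u,v)$, and extend it linearly over any further variables. These homomorphisms commute.

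For odd $k$ and $F\in\mathbb A$, set
$$P_kF=\operatorname{Res}_{u_2}W_2\cdots\operatorname{Res}_{u_k}W_k\;\sigma_{u_1}\cdots\sigma_{u_k}F,\qquad W_j=\frac{u_j^{\epsilon_j}\,h(u_j)}{u_j-u_{j-1}}\prod_{i<j}\zeta(u_j,u_i).\tag{2.1}$$
Here $\epsilon_j=1$ for even $j$ and $\epsilon_j=0$ for odd $j$. The operations are performed from right to left. Each one produces a polynomial in the remaining variables, so $P_kF\in\mathbb A[u_1]$.

**Proposition 2.1.** Every $\mathrm{Ch}_\rho$ is given by a unique element of $\mathbb A$, and
$$\mathrm{Ch}_{(k)\sqcup\rho}=-\operatorname{Res}_{u_1}h(u_1)\,P_k\mathrm{Ch}_\rho,\tag{2.2}$$
$$\mathrm{Ch}_\rho-\sigma_{u_1}\mathrm{Ch}_\rho=\sum_kk\,m_k(\rho)\,P_k\mathrm{Ch}_{\rho\setminus k}.\tag{2.3}$$
□

Averaging (2.3) over the removed box gives the factor $1-|\rho|/n$ of [Hor23, Lemma 4.2].

We use the following standard facts ([HoHu92], [Kle05], [Hor23, §§1–2]).

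(a) An irreducible representation labelled $\lambda$ has dimension $2^{\lfloor(n-l(\lambda))/2\rfloor}g_\lambda$, where
$$g_\lambda=\frac{n!}{\prod_i\lambda_i!}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.$$

(b) Its restriction to $\mathcal T_{n-1}$ involves exactly the labels $\mu$ with $\lambda\searrow\mu$. There are two summands labelled $\mu$ if $n-l(\lambda)$ is even and $l(\mu)=l(\lambda)$, and one otherwise. On these summands $J_n^2$ acts as $u(\lambda/\mu)$.

(c) Conjugation by $r_i$ sends $[p\ q]$ to $-[s_i(p)\ s_i(q)]$, where $s_i=(i\ i+1)$.

By (c), conjugation only relabels the letters of a cycle of odd length. Such a cycle is invariant under rotation, and disjoint ones commute. Also $J_m$ anticommutes with $r_i$ for $i\ne m-1,m$, and with $J_{m'}$ for $m'\ne m$. Finally $r_iJ_i+J_{i+1}r_i=1$, which gives
$$J_{i+1}^2r_i-r_iJ_i^2=J_{i+1}-J_i.\tag{2.4}$$

Let $e_\mu\in\mathcal T_{|\mu|}$ be the sum of the minimal central idempotents labelled $\mu$. It is even and self-adjoint. Hence it commutes with every $J_m$, and with $r_i$ for $i\ne|\mu|$.

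**Lemma 2.2.** Let $\lambda\searrow\mu$ and $|\lambda|=n$.

(1) For even $b\in\mathcal T_{n-1}$, we have $\tau_\lambda(e_\mu b)=(g_\mu/g_\lambda)\tau_\mu(b)$.

(2) The poles of $h_\lambda$ are simple and lie exactly at the points $u(\lambda/\mu)$, with residues $-ng_\mu/g_\lambda$. Moreover $h_\mu(u)=h_\lambda(u)\,\zeta(u,u(\lambda/\mu))$.

(3) An element of $\mathbb A[v]$ that vanishes at $h=h_\lambda$, $v=u(\lambda/\mu)$ for all such pairs is zero. □

*Proof.* (1) By (a) and (b), the summands labelled $\mu$ have total dimension $2^{\lfloor(n-l(\lambda))/2\rfloor}g_\mu$.

(2) If $a=\lambda_i$, the residue of (1.2) at $\binom a2$ is
$$-a\prod_{j\ne i}\frac{(a+\lambda_j)(a-1-\lambda_j)}{(a-\lambda_j)(a-1+\lambda_j)}.$$
It vanishes if $a-1$ is a part of $\lambda$, and otherwise equals $-ng_\mu/g_\lambda$ by (a). For $v=\binom a2$, the last assertion follows from
$$\Bigl(u-\tbinom{a-1}2\Bigr)\Bigl(u-\tbinom{a+1}2\Bigr)=(u-v)^2-u-v.$$

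(3) The polynomial $\binom{a+1}2^j-\binom a2^j$ is odd in $a$ and has degree $2j-1$. Taking the logarithm of (1.2), we see that $h_1,\dots,h_N$ generate the same algebra as the power sums $p_1,p_3,\dots,p_{2N-1}$ of the parts. These power sums and $\binom{\lambda_1}2$ are algebraically independent in $N+1$ variables, since their Jacobian is a nonzero multiple of a Vandermonde determinant in $\lambda_2^2,\dots,\lambda_{N+1}^2$. The strict partitions of length $N+1$ with $\lambda_1\geqq\lambda_2+2$ are Zariski dense. ■

Consider a chain $\Lambda=(\lambda=\lambda^0\searrow\lambda^1\searrow\dots\searrow\lambda^k)$ with $k$ odd. Set $u_j=u(\lambda^{j-1}/\lambda^j)$ and
$$e_\Lambda=e_{\lambda^0}\cdots e_{\lambda^k},\qquad\mathrm{wt}(\Lambda)=\frac{u_2u_4\cdots u_{k-1}}{(u_1-u_2)(u_2-u_3)\cdots(u_{k-1}-u_k)}.$$
The denominator is nonzero, because a part $a$ no longer occurs just after it has been lowered.

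**Lemma 2.3.** Let $c=[n-k+1\ \cdots\ n]$, and let $b\in\mathcal T_{n-k}$ be even. Then
$$\tau_\lambda(e_\Lambda cb)=\mathrm{wt}(\Lambda)\,\frac{g_{\lambda^k}}{g_\lambda}\,\tau_{\lambda^k}(b).$$
□

*Proof.* Write $e=e_\Lambda$ and $a=n-k+1$. With $c_i=r_i\cdots r_{n-1}$ and $c_n=1$, we have $[i\ n]=(-1)^{n-i-1}c_{i+1}^{-1}c_i$. Telescoping gives
$$c=(-1)^{(k-1)/2}r_a\cdots r_{n-1}.$$

In $ece$ we may insert $e$ between $r_i$ and $r_{i+1}$. Indeed, the factors $e_\mu$ with $|\mu|>i$ can be brought from the left, and the others from the right. By (2.4) and (b),
$$(u_{n-i}-u_{n-i+1})\,er_ie=(J_{i+1}-J_i)e.$$
Therefore
$$ece=\frac{(-1)^{(k-1)/2}\,(J_{a+1}-J_a)\cdots(J_n-J_{n-1})\,e}{(u_1-u_2)\cdots(u_{k-1}-u_k)}.$$
Since $e$ commutes with $b$, we have $\tau_\lambda(ecb)=\tau_\lambda(eceb)$.

Expand the numerator into words $V$ of even length $k-1$ in the $J_m$. Suppose some $J_m$ occurs exactly once in $V$. Then $J_m$ anticommutes with $V$ and commutes with $eb$.

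- If $J_m^2e$ is a nonzero multiple of $e$, conjugation by $J_me$ shows that $\tau_\lambda(Veb)=0$.
- If $J_m^2e=0$, then $J_me=0$ by self-adjointness, so $Ve=0$.

The only remaining word is $(-1)^{(k-1)/2}J_{a+1}^2J_{a+3}^2\cdots J_{n-1}^2$. It acts on $e$ as $(-1)^{(k-1)/2}u_2u_4\cdots u_{k-1}$. Repeated use of Lemma 2.2 (1) evaluates $\tau_\lambda(eb)$. ■

**Lemma 2.4.** For $F\in\mathbb A$ and $\lambda\searrow\mu$, the value of $P_kF$ at $h=h_\lambda$, $u_1=u(\lambda/\mu)$ is
$$(n-1)^{\downarrow(k-1)}\sum_{\Lambda:\ \lambda^1=\mu}\mathrm{wt}(\Lambda)\,\frac{g_{\lambda^k}}{g_\mu}\,F(\lambda^k).$$
□

*Proof.* We evaluate the residues in (2.1) for $j=2,3,\dots,k$ in turn, discarding terms that have acquired a zero factor. Suppose that $\lambda^0,\dots,\lambda^{j-1}$ have been chosen. By Lemma 2.2 (2),
$$W_j=\frac{u_j^{\epsilon_j}\,h_{\lambda^{j-1}}(u_j)}{u_j-u_{j-1}}.$$
This multiplies a polynomial in $u_j$, so $\operatorname{Res}_{u_j}$ is the sum of the finite residues.

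There is no pole at $u_j=u_{j-1}$. If $u_{j-1}\ne0$, the double zero of $\zeta(\cdot,u_{j-1})$ makes $h_{\lambda^{j-1}}$ vanish there. If $u_{j-1}=0$, then $h_{\lambda^{j-1}}$ is regular at $0$. For even $j$, the factor $u_j$ cancels the denominator. For odd $j$, the term was discarded at step $j-1$.

The remaining poles choose $\lambda^j$ and contribute the factor
$$(n-j+1)\,\frac{g_{\lambda^j}}{g_{\lambda^{j-1}}}\,\frac{u_j^{\epsilon_j}}{u_{j-1}-u_j}.$$
At the end, $\sigma_{u_1}\cdots\sigma_{u_k}F$ has the value $F(\lambda^k)$. ■

*Proof of Proposition 2.1.* We use induction on $l(\rho)$, starting from $\mathrm{Ch}_\varnothing=1$. Uniqueness follows from Lemma 2.2 (3).

Suppose $\mathrm{Ch}_\rho\in\mathbb A$ and $n\geqq k+|\rho|$, and take $[\rho]\in\mathcal T_{n-k}$. Summing Lemma 2.3 over the chains with $\lambda^1=\mu$ and using Lemma 2.4, we get
$$(n-1)^{\downarrow(k+|\rho|-1)}\,\tau_\lambda(e_\mu c[\rho])=\frac{g_\mu}{g_\lambda}\,(P_k\mathrm{Ch}_\rho)\bigl(\lambda,u(\lambda/\mu)\bigr).\tag{2.5}$$
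If $n<k+|\rho|$, the right side vanishes by Lemma 2.4. Multiply (2.5) by $n$ and sum over $\mu$. Lemma 2.2 (2) gives (2.2), and hence $\mathrm{Ch}_{(k)\sqcup\rho}\in\mathbb A$.

For (2.3), let $\Sigma_n$ be the sum of the $n^{\downarrow|\rho|}$ elements obtained by filling cycles of lengths $\rho_1,\rho_2,\dots$ with distinct letters from $\{1,\dots,n\}$. It is central in $\mathcal T_n$ and acts as $\mathrm{Ch}_\rho(\lambda)$. Therefore
$$\tau_\lambda\bigl(e_\mu(\Sigma_n-\Sigma_{n-1})\bigr)=\frac{g_\mu}{g_\lambda}\bigl(\mathrm{Ch}_\rho(\lambda)-\mathrm{Ch}_\rho(\mu)\bigr).$$
The difference $\Sigma_n-\Sigma_{n-1}$ consists of the fillings that use the letter $n$. In $k\,m_k(\rho)(n-1)^{\downarrow(|\rho|-1)}$ of them, this letter lies in a $k$-cycle. Each of these is conjugate to $c\,[\rho\setminus k]$ by a product of $r_1,\dots,r_{n-2}$, and such a product commutes with $e_\mu$. Now (2.5) gives (2.3) at every pair $\lambda\searrow\mu$. Lemma 2.2 (3) completes the proof. ■

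## 3 Proof for positivity

Fix $\beta\geqq0$ and write $R_j$ for $R^\beta_j$ in this section. Put $H(x)=xh(x^2-\beta)$, with inverse $K=K(w)$. The odd cumulants vanish, and $R_{2j}$ equals $-h_j$ plus a polynomial in $h_1,\dots,h_{j-1}$. Hence $\mathbb A=\mathbb R[R_2,R_4,\dots]$.

Define polynomials $A_n$ by
$$\frac1{K(w)-y}=\sum_{n\geqq0}A_n(y)\,w^{-n-1}.\tag{3.1}$$
The polynomial $A_n$ is monic of degree $n$ and has the parity of $n$.

We call a polynomial in $y_1,y_2,\dots$ *positive* if it is a sum of terms
$$\kappa\,R_{j_1}\cdots R_{j_p}\,A_{n_1}(y_1)A_{n_2}(y_2)\cdots$$
with $\kappa\geqq0$. When $\beta=0$, we also require $\kappa$ to be an integer. A series in $w^{-1}$ is positive if its coefficients are. A polynomial in variables $u_i$ or $v_i$ is positive if it becomes so when each variable is replaced by $y^2-\beta$, with its own $y$.

**Proposition 3.1.** Let $0\leqq\beta\leqq1/8$, let $k$ be odd, and put
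$$\widetilde W_j=W_j\prod_{i=1}^m\zeta(u_j,v_i).$$
If $F$ is a positive polynomial in $u_1,\dots,u_k,v_1,\dots,v_m$, then $\operatorname{Res}_{u_2}\widetilde W_2\cdots\operatorname{Res}_{u_k}\widetilde W_k\,F$ is positive. □

**Lemma 3.2.** Let $\beta\geqq0$.

(1) If $\varphi(x)$ is a power series in $x^{-1}$ without constant term, then
$$\operatorname{Res}_xH(x)A_n(x)\varphi(x)=[w^{-n-2}]\,\varphi(K(w)).\tag{3.2}$$
Moreover,
$$-\operatorname{Res}_xH(x)A_n(x)=R_{n+2}.\tag{3.3}$$

(2) Products of positive polynomials are positive. □

*Proof.* (1) The coefficient of $y^i$ in (3.1) is $K^{-i-1}$. Hence
$$\operatorname{Res}_xA_n(x)\psi(x)=[w^{-n-1}]\,\psi(K(w))$$
holds for $\psi=x^{-i-1}$. It is trivial for $\psi=1$, so it holds for every power series $\psi$ in $x^{-1}$. Take $\psi=H\varphi$ and $\psi=x-H$.

(2) It suffices to treat $A_m(y)A_n(y)$. Partial fractions give
$$\frac1{(K(w)-y)(K(w')-y)}=\frac{w-w'}{K(w)-K(w')}\sum_{n\geqq0}A_n(y)\sum_{\substack{p,q\geqq1\\p+q=n+2}}w^{-p}w'^{-q}.$$
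The first factor on the right equals $\bigl(1-\sum_{p,q\geqq1}R_{p+q}w^{-p}w'^{-q}\bigr)^{-1}$. All its coefficients are nonnegative integers. ■

The parts of (3.1) that are even and odd in $y$ are the positive series
$$X=\frac K{K^2-y^2},\qquad Y=\frac y{K^2-y^2}.$$

**Lemma 3.3.** Let $0\leqq\beta\leqq1/8$ and $\zeta=\zeta(K^2-\beta,\,y^2-\beta)$. Then $\zeta$ and $(1-\beta K^{-2})X\zeta$ are positive. □

*Proof.* Put $M=X^2+Y^2$. Since $X^2-Y^2=(K^2-y^2)^{-1}$, we have
$$1/\zeta=1-M+2\beta(X^2-Y^2)^2.$$
For $\beta=0$ this gives $\zeta=\sum_mM^m$, which proves both assertions with integer coefficients.

Let $\beta>0$. We rewrite the identity as
$$1/\zeta=(1-M/2)^2-\Delta/4,\qquad\Delta=(1-8\beta)(X^4+Y^4)+(2+16\beta)X^2Y^2.$$
The series $\Delta$ is positive because $\beta\leqq1/8$. Thus
$$\zeta=\sum_{m\geqq0}(\Delta/4)^m(1-M/2)^{-2m-2}$$
is positive, and so is $(1-M/2)\zeta$. With $\Theta=X^3+3XY^2-K^{-2}X$, we have
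$$(1-\beta K^{-2})X\zeta=X(1-M/2)\zeta+\zeta\Bigl\{\beta\Theta+\bigl(\tfrac12-\beta\bigr)X^3+\bigl(\tfrac12-3\beta\bigr)XY^2\Bigr\}.$$
It remains to show that $\Theta$ is positive.

Let primes denote derivatives in $w$, and set
$$C=1/K'=\Bigl(1-\sum_j(j-1)R_jw^{-j}\Bigr)^{-1}.$$
From $X\pm Y=(K\mp y)^{-1}$ we obtain $X^3+3XY^2=\frac12\bigl(C\frac d{dw}\bigr)^2X$. Hence
$$\Theta=\tfrac12C(-C')(-X')+C^2\bigl(\tfrac12X''-w^{-2}X\bigr)+\bigl(C^2w^{-2}-K^{-2}\bigr)X.$$
The first term is positive. So is the second, since $\binom{n+2}2\geqq1$.

For the third term, write $K^{-2}=w^{-2}(1+\sum_jR_jw^{-j})^{-2}$. Its coefficients agree in absolute value with those of $w^{-2}(1-\sum_jR_jw^{-j})^{-2}$. These are at most the coefficients of $w^{-2}C^2$, so the third term is positive too. ■

*Proof of Proposition 3.1.* Set $F_k=F$ and $F_{j-1}=\operatorname{Res}_{u_j}\widetilde W_jF_j$. Substitute $u_j=y_j^2-\beta$. We show by descending induction that $F_j$ is positive for odd $j$, and that $y_jF_j$ is positive for even $j$. We use the identity
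$$\operatorname{Res}_uf(u)=\operatorname{Res}_x\,xf(x^2-\beta).$$
Write $x=y_j$ and $y=y_{j-1}$. Let $\Pi(x)$ be the product of all the factors $\zeta$ in $\widetilde W_j$.

If $j\geqq3$ is odd, then
$$yF_{j-1}=\operatorname{Res}_xH(x)\,F_j\;\frac y{x^2-y^2}\,\Pi(x).$$
Expand $F_j$ in the $A_n(x)$. By (3.2), each $A_n(x)$ is replaced by a coefficient of $Y\,\Pi(K)$. This series is positive by Lemma 3.3.

If $j$ is even, then
$$F_{j-1}=\operatorname{Res}_xH(x)\,(xF_j)\;\frac{x^2-\beta}{x(x^2-y^2)}\,\Pi(x).$$
Expand $xF_j$ in the $A_n(x)$. Each $A_n(x)$ is now replaced by a coefficient of $(1-\beta K^{-2})X\,\Pi(K)$. The product $\Pi$ contains $\zeta(u_j,u_{j-1})$, so this series is positive by Lemma 3.3.

In both cases Lemma 3.2 (2) completes the step. ■

*Proof of Theorem 1.1 and Theorem 1.2 (1).*

*Step 1.* Let $\rho=(k_1,\dots,k_l)$. Take commuting variables $t_1,\dots,t_l$ with $t_i^2=0$, and put
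$$Z=\sum_{I\subset\{1,\dots,l\}}(-1)^{|I|}\,\mathrm{Ch}_{\rho_I}\prod_{i\in I}t_i.$$
Then $\mathrm{Ch}^\circ_\rho$ is the coefficient of $t_1\cdots t_l$ in $-\log Z$. Set
$$\Psi(u)=\sigma_uZ/Z,\qquad Q_k(u_1)=P_kZ/Z.$$
Equations (2.3) and (2.2) become
$$\Psi=1+\sum_{i=1}^lk_it_iQ_{k_i},\tag{3.4}$$
$$t_1\frac\partial{\partial t_1}(-\log Z)=-t_1\operatorname{Res}_{u_1}h(u_1)\,Q_{k_1}(u_1).\tag{3.5}$$

*Step 2.* Write $\sigma_{\mathbf v}=\sigma_{v_1}\cdots\sigma_{v_m}$, where $m\geqq0$. Telescoping the quotient $\sigma_{u_1}\cdots\sigma_{u_k}Z/Z$ in (2.1) gives
$$\sigma_{\mathbf v}Q_k=\operatorname{Res}_{u_2}\widetilde W_2\cdots\operatorname{Res}_{u_k}\widetilde W_k\;\prod_{j=1}^k\bigl(\sigma_{\mathbf v}\sigma_{u_1}\cdots\sigma_{u_{j-1}}\Psi\bigr)(u_j).\tag{3.6}$$

Suppose that, for every $m$, the coefficients of $\sigma_{\mathbf v}\Psi$ up to degree $d$ in the $t_i$ are positive. This is true for $d=0$. By (3.6), Lemma 3.2 (2) and Proposition 3.1, every $\sigma_{\mathbf v}Q_k$ is then positive up to degree $d$. By (3.4), every $\sigma_{\mathbf v}\Psi$ is positive up to degree $d+1$. By induction, all coefficients of $Q_k$ are positive.

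*Step 3.* By (3.3), the operation $-\operatorname{Res}_{u_1}h(u_1)$ replaces $A_n(y_1)$ by $R_{n+2}$. Thus (3.5) shows that $\mathrm{Ch}^\circ_\rho$ has nonnegative coefficients. They are integers when $\beta=0$.

Finally let $\beta=0$ and $\rho=(k)$. Give $w$ and the $y_i$ weight $1$. Then $M$ has weight $-2$, so the top weight is obtained by replacing every $\zeta$ by $1$. In that case each step in the proof of Proposition 3.1 turns $A_n$ into $A_{n+1}$. Starting from $A_0=1$ we reach $A_{k-1}$, and then $R_{k+1}$. ■

## 4 Proof for long cycles

We use Ivanov's formula ([Iva06, Proposition 3.3], as quoted in [Mat18, §3]). By (6.1), it reads
$$\mathfrak p_k=-\frac1{4k}\operatorname{Res}_s\,(2s-k)(s-1)\cdots(s-k+1)\prod_{j=0}^{k-1}h\Bigl(\tbinom{s-j}2\Bigr)\tag{4.1}$$
for odd $k$. Our sign convention for cycles agrees with this formula, since Lemma 2.3 gives $\tau_{(k)}([1\cdots k])>0$. By Lemma 2.2 (3), (4.1) is an identity in $\mathbb A$. The product of the factors $h$ is invariant under $s\mapsto k-s$.

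### 4.1 The threshold

*Proof of Theorem 1.2 (2).* Let $L_k(v)$ be the value of $P_k1$ at $h=1$ and $u_1=v$. At $h=1$ all cumulants vanish and $A_{2j}(y)=y^{2j}=(v+\beta)^j$. By (2.2) and (3.3), the coefficient of the linear term $R^\beta_{2j+2}$ in $\mathrm{Ch}_k$ is therefore the coefficient of $(v+\beta)^j$ in $L_k$. It suffices to find $v>-\beta$ with $L_k(v)<0$.

By (2.3), $-kL_k(v)$ is the value of $\mathrm{Ch}_k$ at $h=\zeta(\cdot,v)$. For $v=\binom a2$, the product in (4.1) telescopes to
$$\frac{(s-a)(s-a-k+1)}{(s-a+1)(s-a-k)}\cdot\frac{(s+a-1)(s+a-k)}{(s+a)(s+a-1-k)}.$$
Set $q_k(a)=(2a+k-1)\,a^{\uparrow k}$. For generic $a$, the function following $\operatorname{Res}_s$ in (4.1) has four poles. Its residues at $s=-a$ and $s=a+k$ both equal
$$\frac{2k\,q_k(a)}{(k+1)(2a-1)}.$$
The other two residues are obtained by $a\mapsto1-a$. Hence
$$L_k\Bigl(\tbinom a2\Bigr)=\frac{2^{-(k-1)/2}}{k(k+1)}\cdot\frac{q_k(a)-q_k(1-a)}{2a-1}.\tag{4.2}$$

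Take $a=\frac12+it$ with $t>0$. Then $v=-\frac18-\frac{t^2}2$, and $L_k(v)$ has the sign of $\sin\theta_k(t)$, where
$$\theta_k(t)=\arctan\frac{2t}k+\sum_{j=0}^{k-1}\arctan\frac t{j+\frac12}.$$
Let $t_0=\sqrt{2\beta-1/4}$. We have $\theta_k(0)=0$, while $\theta_k(t_0)\to\infty$ as $k\to\infty$. So for large $k$ there is $t\in(0,t_0)$ with $\theta_k(t)=3\pi/2$. This gives the required $v$. ■

### 4.2 Cumulants of the double diagram

Let $\mathsf R_j$ be the free cumulants of $D(\lambda)$, so that $\mathsf R_{2j}=2\mathfrak R_{2j}$. The even ones freely generate $\mathbb A$ ([Mat18, §3]). For an element or a series $F$, let $F_\nu$ be the coefficient of $\mathsf R_{\nu_1}\cdots\mathsf R_{\nu_l}$ in $F$.

Put $f(s)=\sum_{j\geqq2}\mathsf R_js^{-j}$ and $e^{-S(s)}=h(\binom s2)$. By (6.2), $se^{-S(s)}$ is the inverse of $w(1+f(w))$. Lagrange inversion gives
$$S=f+N,\qquad N=\sum_{p\geqq2}\frac1{p!}\Bigl(-\frac d{ds}\Bigr)^{p-1}\bigl(s^{p-1}f^p\bigr),\tag{4.3}$$
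$$[s^{-d}]\,(1-e^{-S})=\frac1{d-1}[s^{-d}]\,(1+f)^{d-1}.\tag{4.4}$$

For a series $F=O(s^{-2})$, let $\hat F(x)=\operatorname{Res}_se^{xs}F(s)$ be its Borel transform. Products become convolutions along the segment $[0,x]$. The operations $-d/ds$, multiplication by $s$, and $s\mapsto s+j$ become multiplication by $x$, $d/dx$, and multiplication by $e^{-jx}$.

We say that $F$ has *type* $\gamma s^{-d}$, where $\gamma=0$ is allowed, if $\hat F$ is holomorphic for $|\operatorname{Im}x|<\pi$ and, in every narrower strip,
$$\hat F(x)=\begin{cases}\Pi(x)+O\bigl((1+|x|)^\kappa e^{-\operatorname{Re}x}\bigr),&\operatorname{Re}x\geqq0,\\O\bigl((1+|x|)^\kappa e^{\operatorname{Re}x}\bigr),&\operatorname{Re}x\leqq0.\end{cases}\tag{4.5}$$
Here $\kappa$ is a constant, and $\Pi$ is a polynomial equal to $\gamma x^{d-1}/(d-1)!$ plus lower terms.

Types multiply under products. To see this, write the convolution of $\Pi$ with an exponentially small term as $\int_0^\infty-\int_x^\infty$. The result is a polynomial of degree at most $d-1$ plus an exponentially small term. Types also transform in the obvious way under $-d/ds$ and, by Cauchy's estimate, under multiplication by $s$.

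**Lemma 4.1.** Each $S_\nu$ has a type, namely the one obtained by putting $f=2\sum_j\mathsf R_{2j}s^{-2j}$ in (4.3). □

*Proof.* The symmetry $S(s)=S(1-s)$ means that $\hat S(-x)=-e^{-x}\hat S(x)$. Taking the odd part of $\hat S=\hat f+\hat N$, we obtain
$$(1+e^{-x})\,\hat S(x)=2\sum_j\mathsf R_{2j}\frac{x^{2j-1}}{(2j-1)!}+\hat N(x)-\hat N(-x).$$
The series $N_\nu$ involves only $f_{\nu'}$ with $l(\nu')<l(\nu)$. Induction on $l(\nu)$ now shows that $S_\nu$ and $f_\nu=S_\nu-N_\nu$ satisfy (4.5). It also shows that $f_\nu$ has type $2s^{-|\nu|}$ if $l(\nu)=1$, and type $0\cdot s^{-|\nu|}$ otherwise. ■

*Proof of Theorem 1.3.* Split $2s-k=s+(s-k)$ in (4.1). The two residues are equal, by $s\mapsto k-s$. After a shift of $s$,
$$(\mathfrak p_k)_\nu=\frac1{2k}\operatorname{Res}_s\,s^{\uparrow k}F_k(s),\qquad F_k=\Bigl(1-\exp\Bigl(-\sum_{j=0}^{k-1}S(s+j)\Bigr)\Bigr)_\nu.$$
Since $\sum_ks^{\uparrow k}y^k/k!=(1-y)^{-s}$, the substitution $y=1-e^{-x}$ gives
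$$(\mathfrak p_k)_\nu=\frac{(k-1)!}2\cdot\frac1{2\pi i}\oint_{x=0}\frac{\hat F_k(x)\,e^{-x}\,dx}{(1-e^{-x})^{k+1}}.\tag{4.6}$$

The function $\hat F_k$ is a finite linear combination, with coefficients independent of $k$, of convolutions of the functions $\hat S_{\nu'}(x)\sum_{j<k}e^{-jx}$. Since $\hat S_{\nu'}(0)=0$, we have the following estimates, uniformly in $k$ and for $|\operatorname{Im}x|\leqq3\pi/4$.

- For $\operatorname{Re}x\geqq0$, such a function differs from $\hat S_{\nu'}$ by $O((1+|x|)^\kappa e^{-\operatorname{Re}x})$.
- For $\operatorname{Re}x\leqq0$, it is $O((1+|x|)^\kappa e^{-(k-2)\operatorname{Re}x})$.

Hence there is a polynomial $\Pi_k$ of degree $d-1$, with coefficients bounded in $k$, such that $\hat F_k-\Pi_k$ obeys these same two bounds, with a larger $\kappa$. By Lemma 4.1 and (4.4), the leading coefficient of $\Pi_k$ is
$$\frac{2^l}{(d-1)\,(d-l-1)!\,\prod_jm_j(\nu)!}.$$

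For the contribution of $\hat F_k-\Pi_k$ to (4.6), move the contour to the lines $x=t\pm3\pi i/4$. There the integrand is
$$O\Bigl((1+|t|)^\kappa\,e^{-2|t|}\,\bigl(1+e^{-|t|}/\sqrt2\bigr)^{-k-1}\Bigr),$$
so the integral is $O(k^{-2}(\log k)^\kappa)$.

The constant term of $\Pi_k$ contributes nothing. For $j\geqq1$, the monomial $x^j$ contributes
$$[y^k]\bigl(-\log(1-y)\bigr)^j=\frac{j!}k\,e_{j-1}\Bigl(1,\tfrac12,\dots,\tfrac1{k-1}\Bigr)\sim\frac{j(\log k)^{j-1}}k,$$
where $e_{j-1}$ is the elementary symmetric polynomial. The term $j=d-1$ dominates. Multiplying by $2^l$ to pass from $\mathsf R_{2j}$ to $\mathfrak R_{2j}$ gives the assertion. ■

## 5 Examples

**1.** Let $\beta=0$, so that $R_2=|\lambda|$. From (2.1),
$$P_31=u_1-R_2+1=A_2(y_1)+A_0(y_1),$$
and (3.3) gives $\mathrm{Ch}_3=R_4+R_2$. Similarly, (3.4)–(3.6) give
$$\mathrm{Ch}^\circ_{3,3}=9R_6+9R_4R_2+3R_2^3+51R_4+9R_2^2+30R_2.$$

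**2.** The first cumulants of the double diagram are related to ours by
$$\mathfrak R_2=R_2,\qquad\mathfrak R_4=2R_4+R_2,\qquad\mathfrak R_6=4R_6+6R_4-6R_2^2+R_2.$$
Both this substitution and its inverse have negative coefficients. Converting the table in [Mat18] yields
$$\mathrm{Ch}_5=R_6+9R_4+R_2^2+6R_2,$$
$$\mathrm{Ch}_7=R_8+38R_6+36R_4R_2+10R_2^3+171R_4+36R_2^2+90R_2.$$
The coefficients $1,6,90$ of $R_2$ agree with the value $L_k(0)=(k-1)!/2^{(k-1)/2}$ given by (4.2).

As a check, take $\lambda=(5)$.[^1] Then $J_6^2$ equals $15$ with probability $1/3$ and $0$ otherwise. Hence $(R_2,R_4,R_6)=(5,25,-250)$, and the polynomial gives $\mathrm{Ch}_5=30=5!/4$.

[^1]: This is the basic spin representation of $\mathcal T_5$, whose normalized character on a $5$-cycle is $1/4$.

**Problem 1.** Interpret the integers in Theorem 1.1 as numbers of factorizations of permutations, as was done in [DoFeSn10] for ordinary characters.

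**Problem 2.** Show that Theorem 1.3 has no negative exceptions, as predicted by [Mat18, Conjecture 1.6].

## 6 Appendix

### 6.1 Double diagrams

For $\lambda\in\mathcal{SP}$, put $\Phi(s)=\prod_i(s+\lambda_i)/(s-\lambda_i)$. Factorizing (1.2) gives
$$h_\lambda\Bigl(\tbinom s2\Bigr)=\frac{\Phi(s)}{\Phi(s-1)}.\tag{6.1}$$
The double diagram $D(\lambda)$ has Frobenius coordinates $(\lambda_1,\lambda_2,\dots\mid\lambda_1-1,\lambda_2-1,\dots)$. By [Mat18, §3], its transition measure $\mathfrak m$ has Stieltjes transform
$$G(s)=\frac{\Phi(s-1)}{s\,\Phi(s)}=\frac1{s\,h_\lambda(\binom s2)}.\tag{6.2}$$
The diagram used in [Hor23] is the mirror image of $D(\lambda)$.

By [Mat18, §4], the Stieltjes transform for the symmetrized double diagram is
$$\frac{\Phi(s-\frac12)}{s\,\Phi(s+\frac12)}=\frac1{s\,h_\lambda(s^2/2-1/8)}.$$
Putting $s=\sqrt2\,x$ and comparing with (1.3), we obtain $2\mathtt R_{2j}=2^jR^{1/8}_{2j}$.

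### 6.2 Distribution of the spin Jucys–Murphy element

The odd moments of $\nu_\lambda$ vanish. Indeed, $E_nJ_{n+1}^{2j+1}$ anticommutes with $r_1$ if $n\geqq2$, and it is zero if $n\leqq1$. In the orientation of §6.1, Hora's formula [Hor23, Theorem 1.1] reads
$$\tau_\lambda(E_nJ_{n+1}^{2j})=\int\binom t2^j\,\mathfrak m(dt).$$
For $u=\binom s2$, equation (6.2) gives
$$\int\frac{\mathfrak m(dt)}{u-\binom t2}=\frac2{2s-1}\bigl(G(s)-G(1-s)\bigr)=\frac1{u\,h_\lambda(u)}.$$
This is the Stieltjes transform of the distribution of $J_{n+1}^2$. Hence that of $\nu_\lambda$ is $1/(x\,h_\lambda(x^2))$, as stated in §1.
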